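\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\OG}{O}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Counting genus 1 fibrations]{A short count of the genus 1 fibrations
on the supersingular K3 surface in characteristic 2 with Artin invariant 1}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elkies and Sch\"utt proved that the supersingular K3 surface of Artin
invariant~$1$ in characteristic~$2$ has exactly $18$ genus~$1$ fibrations up to
isomorphism. We give a proof which needs one Weierstrass equation instead of
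eighteen. It does not distinguish elliptic from quasi-elliptic fibrations, and
it uses neither a Torelli theorem nor the known description of the automorphism
group.
\end{abstract}

\maketitle

\section{Introduction}

Classifying the genus~$1$ fibrations on a K3 surface involves two problems. One
is to classify the fiber classes up to isometries of the N\'eron--Severi
lattice. The other is to decide which of them are related by automorphisms of
the surface.

Over $\C$, Oguiso solved both problems for Kummer surfaces of products of
non-isogenous elliptic curves \cite{Oguiso}. Nishiyama gave a method for the
first problem based on Niemeier lattices \cite{Nishi}. Braun, Kimura and Watari
\cite{BKW} and Festi and Veniani \cite{FV} used the Torelli theorem to relate
the second to cosets in a finite group.

This paper concerns a theorem of Elkies and Sch\"utt in characteristic~$2$. A
\emph{genus~$1$ fibration} may be elliptic or quasi-elliptic, and is not assumed
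to have a section. Two fibrations $\pi,\pi':X\to\PP^1$ are \emph{isomorphic} if
$\pi'\circ g=\bar g\circ\pi$ for some $g\in\Aut(X)$ and $\bar g\in\Aut(\PP^1)$.

\begin{Theorem}[Elkies--Sch\"utt \cite{ES}]
\label{thm}
Let $k$ be an algebraically closed field of characteristic~$2$, and $X/k$ the
supersingular K3 surface of Artin invariant~$1$. Up to isomorphism, there are
exactly $18$ genus~$1$ fibrations on $X$. Each has a section and is determined
by the root type of its reducible fibers, as listed in Table~\ref{tab}.
\end{Theorem}

Elkies and Sch\"utt obtain $18$ lattices from the embeddings of $D_4$ into
Niemeier lattices. We keep this step, and prove it in Sections \ref{s:g=1} and
\ref{s:Nishi}. They go on to find an equation for each fibration, connect the
equations by changes of variables, and prove uniqueness case by case. For the
elliptic fibrations they use Ito's classification of extremal elliptic surfaces
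and universal elliptic curves. For the ten quasi-elliptic ones they normalize
Weierstrass equations, leaving several cases to the reader.

We replace all of this by an argument with the symmetry group $\Gamma$ of the
nef cone. In Section~\ref{s:eq}, the equation of a single fibration shows that
the image of $\Aut(X)$ has index at most two in $\Gamma$. In
Section~\ref{s:unique} we see that every fiber class is fixed by an element of
$\Gamma$ outside this image, so the two groups have the same orbits. For sixteen
lattices at once, that element comes from one conjugacy class of reflections.
For the other two, it permutes the reducible fibers in a way that no
automorphism of $\PP^1$ can in characteristic~$2$.

The value of the index is not new. It can be read off from the description of
$\Aut(X)$ by Dolgachev and Kond\=o \cite{DK}, which rests on the Leech lattice
and on a polyhedron with $210$ walls due to Borcherds \cite{Bor}. Our
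reflections also occur in those papers, but we use none of their results.
Besides general facts on K3 surfaces and lattices, stated where they are needed,
our only input is the table of Niemeier lattices.

\section{The N\'eron--Severi lattice}
\label{s:NS}

Put $L=\NS(X)$. The assumptions on $X$ say that the even lattice $L$ has
signature $(1,21)$ and discriminant $-4$. Root lattices are taken negative
definite, a \emph{root} is a vector of square $-2$, and $U$ is the hyperbolic
plane. We write $K^\vee$ for the dual of a lattice $K$.

Recall that an odd indefinite unimodular lattice is determined by its signature,
and that an even unimodular lattice of signature $(p,q)$ has $8\mid p-q$
\cite[Ch.~II]{MH}.

\begin{Lemma}
\label{lem:disc}
Let $K$ be an even lattice of discriminant $\pm4$ and signature $(p,q)$ with
$p-q\equiv4\pmod 8$. Then $K^\vee/K\cong(\Z/2\Z)^2$, and $v^2$ is an odd integer
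for every $v\in K^\vee\setminus K$. In particular, $K+\Z v$ is an odd unimodular
lattice, and $K$ consists of its vectors of even square.
\end{Lemma}

\begin{proof}
Milgram's formula \cite[App.~4]{MH} reads
\[
\sum_{v\in K^\vee/K}e^{\pi i v^2}=|K^\vee/K|^{1/2}\,e^{2\pi i(p-q)/8}=-2.
\]
The zero class contributes $1$, so each of the other three contributes $-1$.
Thus $v^2$ is odd for $v\notin K$. As $(2v)^2$ is even, we get $2v\in K$.
\end{proof}

\begin{Lemma}
\label{lem:L}
\begin{enumerate}[(i)]
\item Every even lattice of signature $(1,21)$ and discriminant $-4$ is
isometric to $L$.
\item For $v\in L^\vee$ with $v^2=-1$, the reflection $\tau_v:x\mapsto
x+2(x\cdot v)v$ lies in $\OG(L)$. Any two such reflections are conjugate in
$\OG(L)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By Lemma~\ref{lem:disc}, any such lattice is the even part of the odd
unimodular lattice of signature $(1,21)$.

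(ii) The reflection preserves $L$ because $2v\in L$. We have $L+\Z v=\Z v\oplus
I$ with $I$ unimodular of signature $(1,20)$, hence odd and unique up to
isometry. For a second such vector $v'$, there is therefore an isometry $L+\Z
v\to L+\Z v'$ taking $v$ to $v'$. It preserves the even part $L$.
\end{proof}

\section{Genus one fibrations}
\label{s:g=1}

Let $W\subset\OG(L)$ be the group generated by the reflections in roots, and
$\Gamma\subset\OG(L)$ the stabilizer of the nef cone. Let $H\subset\Gamma$ be
the image of $\Aut(X)$. The following facts hold for every K3 surface; see
\cite[\S\S3--4]{RS} and also \cite[\S\S2, 4]{KS}.

\begin{enumerate}[(a)]
\item For each root $r$, either $r$ or $-r$ is effective. The nef cone is a
fundamental chamber for $W$ in the positive cone, with walls orthogonal to the
$(-2)$-curves. Thus $\Gamma$ permutes the $(-2)$-curves, and
$\OG(L)=\{\pm1\}\times(W\rtimes\Gamma)$.
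\item The fiber classes of genus~$1$ fibrations are the primitive nef vectors
$f$ with $f^2=0$, and $f$ determines the fibration up to $\Aut(\PP^1)$. Every
primitive isotropic vector is mapped to a fiber class by an element of
$\{\pm1\}\times W$.
\item The reducible fibers correspond to the irreducible components of the root
system of $f^\perp/\Z f$, and their dual graphs are the extended Dynkin
diagrams. Given a section, the fiber components missing it form a system of
simple roots.
\end{enumerate}

By (b), we have to count the $H$-orbits of fiber classes. We begin with the
$\Gamma$-orbits.

\begin{Lemma}
\label{lem:nef}
Suppose that $\gamma\in\OG(L)$ maps a fiber class $f$ to a fiber class $f'$.
Then $w\gamma\in\Gamma$ for some product $w$ of reflections in components of
reducible fibers of $|f'|$. In particular $w\gamma(f)=f'$.
\end{Lemma}

\begin{proof}
Note that $\gamma$ preserves the positive cone. Fix an ample class $h$, and
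choose $w$ so that $h'=w\gamma(h)$ minimizes the positive integer $h'\cdot h$.
Let $C$ be a $(-2)$-curve and $r=(w\gamma)^{-1}C$, so that $h'\cdot C=h\cdot
r\neq0$. If $C\cdot f'>0$, then $r\cdot f>0$, so $r$ is effective and $h'\cdot
C>0$. If $C\cdot f'=0$, then $C$ is a fiber component. Reflecting $h'$ in $C$
adds $(h'\cdot C)(C\cdot h)$ to $h'\cdot h$, so $h'\cdot C>0$ by minimality.
Hence $h'$ is ample, and $w\gamma\in\Gamma$ by (a).
\end{proof}

Let $\mathcal M$ be the set of isometry classes of even negative definite
lattices of rank $20$ and discriminant~$4$.

\begin{Proposition}
\label{prop:M}
Every genus~$1$ fibration on $X$ has a section, and its fiber class $f$ lies in
the first summand of a decomposition $L=U\oplus M$. The map $f\mapsto M\cong
f^\perp/\Z f$ induces a bijection from the $\Gamma$-orbits of fiber classes to
$\mathcal M$.
\end{Proposition}

\begin{proof}
Write $f\cdot L=m\Z$ with $m>0$. Then $f/m\in L^\vee$ has square zero, so it
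lies in $L$ by Lemma~\ref{lem:disc}. Hence $m=1$. Choose $z\in L$ with $f\cdot
z=1$, and add a multiple of $f$ to arrange $z^2=-2$. Then $z$ is effective, and
one of its components is a section. Moreover $f$ and $z$ span a copy of $U$,
which splits off.

Fiber classes with isometric complements $M$ are therefore equivalent under
$\OG(L)$, and hence under $\Gamma$ by Lemma~\ref{lem:nef}. Every $M\in\mathcal
M$ occurs, by (b) and Lemma~\ref{lem:L}(i) applied to $U\oplus M$.
\end{proof}

\section{The eighteen lattices}
\label{s:Nishi}

We determine $\mathcal M$ by the Kneser--Nishiyama method, as in \cite{ES}. A
Niemeier lattice is an even negative definite unimodular lattice $N$ of rank
$24$. We need two facts from their classification \cite{Nie},
\cite[Ch.~16, Table~16.1]{CS}.

\begin{itemize}
\item The lattice $N$ is determined by its root system $R(N)$. Exactly $15$ of
these root systems have a component of type $D$ or $E$. They are listed in
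Table~\ref{tab}.
\item For these $15$ lattices, every permutation of the irreducible components
of $R(N)$ that respects their types is induced by an isometry of $N$.
\end{itemize}

For the second fact, note that the group of induced permutations is called $G_2$
in \cite{CS}. Its order, reproduced in Table~\ref{tab}, is in each case the
product of the factorials of the multiplicities in $R(N)$.

\begin{table}[ht]
\[
\begin{array}{clccl}
\hline
\# & R(N) & |G_2| & \text{component containing } D & R(M)\\
\hline
1 & A_5^4D_4 & 24 & D_4 & A_5^4\\
2 & D_4^6 & 720 & D_4 & D_4^5\\
3 & A_7^2D_5^2 & 4 & D_5 & A_7^2D_5\\
4 & A_9^2D_6 & 2 & D_6 & A_1^2A_9^2\\
5 & D_6^4 & 24 & D_6 & A_1^2D_6^3\\
6,\ 7 & A_{11}D_7E_6 & 1 & E_6,\ D_7 & A_{11}D_7,\ \ A_3A_{11}E_6\\
8 & E_6^4 & 24 & E_6 & E_6^3\\
9 & D_8^3 & 6 & D_8 & D_4D_8^2\\
10 & A_{15}D_9 & 1 & D_9 & A_{15}D_5\\
11 & A_{17}E_7 & 1 & E_7 & A_1^3A_{17}\\
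12,\ 13 & D_{10}E_7^2 & 2 & E_7,\ D_{10} & A_1^3D_{10}E_7,\ \ D_6E_7^2\\
14 & D_{12}^2 & 2 & D_{12} & D_8D_{12}\\
15,\ 16 & D_{16}E_8 & 1 & E_8,\ D_{16} & D_4D_{16},\ \ D_{12}E_8\\
17 & E_8^3 & 6 & E_8 & D_4E_8^2\\
18 & D_{24} & 1 & D_{24} & D_{20}\\
\hline
\end{array}
\]
\caption{The lattices $M=D^\perp\subset N$, numbered as in \cite{ES}}
\label{tab}
\end{table}

\begin{Proposition}
\label{prop:18}
The set $\mathcal M$ has $18$ elements. They are the orthogonal complements of
the sublattices $D\cong D_4$ of Niemeier lattices given in Table~\ref{tab}, and
their root systems are pairwise distinct.
\end{Proposition}

\begin{proof}
Let $M\in\mathcal M$ and $D=D_4$. Lemma~\ref{lem:disc} applies to both. Hence
the graph of any group isomorphism $M^\vee/M\cong D^\vee/D$ defines an even
unimodular overlattice $N$ of $M\oplus D$. The symmetries of the $D_4$ diagram
induce all six automorphisms of $D^\vee/D$, so up to isometry the pair $(N,D)$
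depends only on $M$. Conversely, a copy $D$ of $D_4$ in a Niemeier lattice $N$
is primitive, as it has no proper even overlattice by Lemma~\ref{lem:disc}. So
its complement $M$ lies in $\mathcal M$, and $N$ arises from $M\oplus D$ as
above. Thus $\mathcal M$ is in bijection with the isometry classes of pairs
$(N,D)$.

If a root system is intersected with a linear subspace, then any system of
simple roots of the intersection extends to one of the whole
\cite[Ch.~VI, \S1.7, Prop.~24]{Bou}. For a suitable choice of simple roots of
$N$, the lattice $D$ is therefore spanned by a branch vertex of the Dynkin
diagram and its three neighbors. A component of type $D$ or $E$ has exactly one
branch vertex, and a component of type $A$ has none. The Weyl group is
transitive on systems of simple roots, and $\OG(N)$ is transitive on the
components of each type. So the pair $(N,D)$ is classified by $R(N)$ and the
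type of the component containing $D$. Three of the $15$ root systems offer two
types, and the others offer one. This gives $18$ pairs.

Finally, the roots orthogonal to $D$ in $D_n$, $E_6$, $E_7$, $E_8$ form the
systems $D_{n-4}$, $\emptyset$, $A_1^3$, $D_4$ respectively, where
$D_0=D_1=\emptyset$, $D_2=A_1^2$ and $D_3=A_3$. This gives the last column of
the table.
\end{proof}

\section{One Weierstrass equation}
\label{s:eq}

Consider a genus~$1$ fibration on $X$ with a section $O$. Whether it is elliptic
or quasi-elliptic, contracting the fiber components that miss $O$ gives a
Weierstrass model \cite[Ch.~V, \S5]{CD}
\[
\Phi(x,y)=y^2+a_1xy+a_3y+x^3+a_2x^2+a_4x+a_6=0,
\qquad a_i\in k[t],\quad\deg a_i\leq2i.
\]
Its coordinates at $t=\infty$ are $(x/t^4,\,y/t^6,\,1/t)$. The model is normal
with only rational double points, and $X$ is recovered by repeatedly blowing up
singular points. We are free to substitute
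\begin{equation}
\label{eq:sub}
x\mapsto x+b_2,\qquad y\mapsto y+b_1x+b_3,
\qquad b_i\in k[t],\quad\deg b_i\leq2i.
\end{equation}

The next proposition is the uniqueness of fibration \#17, which appears in
\cite{ES} as $y^2=x^3+t^5+t^7$. We prove it by the steps of Tate's algorithm
\cite{Tate}, written out so that they visibly apply to quasi-elliptic fibrations
too. The intermediate form \eqref{eq:Inose} is the analogue of Inose's equation
\cite{Inose}.

\begin{Proposition}
\label{prop:eq}
Suppose that the fibration has fibers of type $\tilde E_8$ at $t=0,\infty$ and
of type $\tilde D_4$ at $t=1$. Then its generic fiber, with $O$ as the point at
infinity, has the equation
\begin{equation}
\label{eq:17}
\eta^2=\xi^3+t+t^{-1}.
\end{equation}
For a primitive cube root of unity $\varrho$, the automorphism
$\alpha:(\xi,\eta,t)\mapsto(\varrho\xi,\eta,t)$ of $X$ cyclically permutes the
three simple components of the $\tilde D_4$ fiber that miss $O$.
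\end{Proposition}

\begin{proof}
At each of the three places, the component meeting $O$ meets the rest of the
fiber in a single point. So the Weierstrass fiber is a cuspidal cubic, and the
surface is singular at the cusp. At a finite place $t_0$ of this kind, a
substitution \eqref{eq:sub} with constant $b_i$ turns the fiber into $y^2=x^3$.
Then
\begin{equation}
\label{eq:cusp}
(t-t_0)\mid a_1,a_2,a_3,a_4\qquad\text{and}\qquad(t-t_0)^2\mid a_6.
\end{equation}

We first arrange this at $t_0=0$. Then $\Phi=0$ has no solution with $x,y\in
t\,k[[t]]$. Indeed, a solution would lift to a formal section of $X$ meeting a
contracted component, whereas all contracted components of $\tilde E_8$ are
multiple.

Write $a_i=\sum_j a_{ij}t^j$, and go through the following rows in order. In
each row the first entry is a polynomial in $t$ and $T$. Its reduction modulo
$t$ has no simple root, since Hensel's lemma would otherwise give a solution as
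above. Hence the reduction is constant in the two linear cases, and a power of
$T+c$ for some $c\in k$ in the others. In the latter cases we apply the
translation shown. The last column gives the resulting lower bounds for the
orders of $(a_1,a_2,a_3,a_4,a_6)$ at $t=0$.
\[
\begin{array}{lllc}
\hline
\text{polynomial} & \text{reduction} & \text{translation} & \text{orders}\\
\hline
\Phi(tT,0)/t^2 & a_{41}T+a_{62} & & (1,1,1,2,2)\\
\Phi(0,tT)/t^2 & T^2+a_{31}T+a_{62} & y\mapsto y+ct & (1,1,2,2,3)\\
\Phi(tT,0)/t^3 & T^3+a_{21}T^2+a_{42}T+a_{63} & x\mapsto x+ct & (1,2,2,3,4)\\
\Phi(0,t^2T)/t^4 & T^2+a_{32}T+a_{64} & y\mapsto y+ct^2 & (1,2,3,3,5)\\
\Phi(t^2T,0)/t^5 & a_{43}T+a_{65} & & (1,2,3,4,5)\\
\hline
\end{array}
\]

All substitutions so far have $\deg b_i<i$. The same procedure at $t=\infty$
therefore uses substitutions with $t^{i+1}\mid b_i$, and these preserve the
bounds $(1,2,3,4,5)$ at $t=0$. With the bounds at both places, we have
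$a_i=c_it^i$ with $c_i\in k$ for $i\leq4$, and $a_6=t^5q(t)$ with $\deg q\leq2$.
In the coordinates $\xi=x/t^2$, $\eta=y/t^3$, the equation becomes
\begin{equation}
\label{eq:Inose}
\eta^2+c_1\xi\eta+c_3\eta=\xi^3+c_2\xi^2+c_4\xi+q(t)/t.
\end{equation}
Constant substitutions in $\xi,\eta$ preserve this shape, so we may also impose
\eqref{eq:cusp} at $t_0=1$. Then all $c_i$ vanish and $q=c(t+1)^2$. Normality
gives $c\neq0$, and rescaling $\xi,\eta$ yields \eqref{eq:17}.

Birational self-maps of a K3 surface are automorphisms, so $\alpha\in\Aut(X)$.
Put $u=t+1$ and blow up the singular point $\xi=\eta=u=0$. In the chart
$\xi=u\xi'$, $\eta=u(\eta'+1)$ we obtain
\[
\eta'^2=u\,(\xi'^3+t^{-1}).
\]
This surface is singular at the three points $u=\eta'=0$, $\xi'^3=1$. As
$\alpha$ permutes them cyclically, it does the same to the curves above them. So
it acts with order three on the $D_4$ diagram of contracted components.
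\end{proof}

\begin{Proposition}
\label{prop:index}
There is a vector $v\in L^\vee$ with $v^2=-1$ such that $\Gamma\subset H\cup
H\tau_v$.
\end{Proposition}

\begin{proof}
By Proposition~\ref{prop:M}, there is a fibration with $M=E_8^2\oplus D_4$. By
(c), its fiber class $f$, a section $O$ and the $20$ fiber components missing
$O$ form a basis of $L$. Let $C_1,C_2,C_3$ be the ends of the $D_4$ diagram, and
put $v=(C_1-C_2)/2$. Then $v\in L^\vee$ and $v^2=-1$. The reflection $\tau_v$
swaps $C_1$ and $C_2$ and fixes the rest of the basis.

Let $\gamma\in\Gamma$. Then $\gamma(f)$ is a fiber class, $\gamma(O)$ is a
section, and $\gamma$ matches the three reducible fibers of $|f|$ with those of
$|\gamma(f)|$. Choose coordinates on the two base curves so that matching fibers
lie over the same value of $t$, with $\tilde E_8$ at $0,\infty$ and $\tilde D_4$
at $1$. Both fibrations now have equation \eqref{eq:17}, and identifying the two
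equations gives an automorphism of $X$.

After multiplying $\gamma$ on the left by an element of $H$, we may thus assume
that it fixes $f$, $O$ and each reducible fiber. The $E_8$ diagram has no
symmetries, so $\gamma$ permutes $C_1,C_2,C_3$ and fixes the rest of the basis.
Multiplying further by a power of $\alpha$, we reach $1$ or $\tau_v$.
\end{proof}

\section{Uniqueness of the fibrations}
\label{s:unique}

\begin{Proposition}
\label{prop:unique}
For every fiber class $f$, the orbits $\Gamma f$ and $Hf$ coincide.
\end{Proposition}

\begin{proof}
We may assume $H\neq\Gamma$. Then $H$ has index two by
Proposition~\ref{prop:index}, and (a) gives a character
\[
\chi:\OG(L)\longrightarrow\Gamma\longrightarrow\Gamma/H=\{\pm1\}
\]
which is trivial on $W$. It takes the value $-1$ on the reflection in
Proposition~\ref{prop:index}. By Lemma~\ref{lem:L}(ii),
\begin{equation}
\label{eq:chi}
\chi(\tau_v)=-1\qquad\text{for all } v\in L^\vee \text{ with } v^2=-1.
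\end{equation}
It suffices to find an element of $\Gamma\setminus H$ that fixes $f$. Write
$L=U\oplus M$ with $f\in U$, and $M=D^\perp\subset N$ as in
Proposition~\ref{prop:18}.

\emph{Case 1: the component of $R(N)$ containing $D$ is larger than $D_4$.}
The diagram of $D$ then extends to a diagram of type $D_5$. In terms of
orthogonal vectors $e_1,\dots,e_5$ of square $-1$, its simple roots are
\[
e_1-e_2,\quad e_2-e_3,\quad e_3-e_4,\quad e_4-e_5,\quad e_4+e_5,
\]
and the last four span $D$. The orthogonal projection of $e_1-e_2\in N$ to
$M\otimes\Q$ is $v=e_1$. Thus $v\in M^\vee\subset L^\vee$ has square $-1$, and
$\tau_v$ fixes $f$. Lemma~\ref{lem:nef} gives $w\in W$ such that
$w\tau_v\in\Gamma$ fixes $f$. By \eqref{eq:chi}, this element is not in $H$.

\emph{Case 2: the component is $D_4$.}
Here $R(N)$ is $A_5^4D_4$ or $D_4^6$, so the fibration has four or five
reducible fibers, all of the same type. By Section~\ref{s:Nishi}, some isometry
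of $N$ swaps two components orthogonal to $D$ and preserves each remaining
component. Restrict it to $M$, and extend by the identity on $U$ to get
$\sigma\in\OG(L)$. Lemma~\ref{lem:nef} gives $w\sigma\in\Gamma$ fixing $f$,
where $w$ is a product of reflections in fiber components. Such reflections
preserve each irreducible component of the root system of $f^\perp/\Z f$. Hence
$w\sigma$ swaps two reducible fibers and preserves at least two others.

If $w\sigma$ were in $H$, some automorphism of the base $\PP^1$ would fix two
points and swap two others. With the fixed points at $0$ and $\infty$, it would
be $t\mapsto ct$ with $c^2=1$ and $c\neq1$. This is impossible in
characteristic~$2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
The isomorphism classes of genus~$1$ fibrations are the $H$-orbits of fiber
classes. By Proposition~\ref{prop:unique}, these are the $\Gamma$-orbits.
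Proposition~\ref{prop:M} provides the sections and identifies the
$\Gamma$-orbits with the elements of $\mathcal M$. By Proposition~\ref{prop:18},
there are $18$ of these, distinguished by their root systems.
\end{proof}

\begin{Remark}
We never used that $X$ is unique. The argument shows that every K3 surface over
$k$ with Picard number $22$ and discriminant $-4$ is birational to
\eqref{eq:17}, so it reproves that uniqueness. For explicit equations of the
other seventeen fibrations, which the proof does not produce, see \cite{ES}.
\end{Remark}

\end{document}
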